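\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\SP}{\mathbb S}
\newcommand{\RRR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[Sharp constants in the isomorphic Busemann-Petty problem]
{Sharp constants in the isomorphic Busemann-Petty problem for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL_{n,k}$ be the least constant such that $\mu(K)\le \LL_{n,k}\,\mu(M)$ whenever $\mu$ is a measure on $\R^n$ with even continuous density and $K,M$ are origin-symmetric convex bodies with $\mu(K\cap H)\le\mu(M\cap H)$ for all subspaces $H$ of codimension $k$. Koldobsky and Zvavitch proved that $c\sqrt n\le\LL_{n,1}\le\sqrt n$, and the general upper bound known in codimension $k$ is $n^{k/2}$. We find the correct order in every codimension:
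$$
\tfrac13\sqrt{n-k}\le \LL_{n,k}^{1/k}\le 2\sqrt{n-k},\qquad 1\le k<n .
$$
For fixed $k$ we find the exact asymptotics, $\LL_{n,k}=(1-o(1))\,n^{k/2}$. In particular, the best constant for hyperplanes is $(1-o(1))\sqrt n$. We also show that $\LL_{n,k}^{1/k}$ equals the largest Banach-Mazur distance from a symmetric convex body to the class of generalized $k$-intersection bodies, and that the best constant for complex hyperplanes in $\C^n$ is $(1-o(1))\,n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k<n$, and let $\Gr_{n-k}$ be the Grassmannian of $(n-k)$-dimensional subspaces of $\R^n$. If $\mu$ is a measure with non-negative even continuous density $f$, then for a compact set $B$ and $H\in\Gr_{n-k}$ we write
$$
\mu(B)=\int_B f(x)\,dx,\qquad \mu(B\cap H)=\int_{B\cap H}f(x)\,dx,
$$
where the second integral is taken with respect to Lebesgue measure on $H$. This paper concerns the following question.

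\smallbreak
\noindent{\bf Isomorphic Busemann-Petty problem for measures in codimension $k$:}
{\it Find the least constant $\LL_{n,k}$ such that, for all such $\mu$ and all origin-symmetric convex bodies $K,M\subset\R^n$, the inequalities
\begin{equation}\label{hyp}
\mu(K\cap H)\le\mu(M\cap H),\qquad\forall H\in\Gr_{n-k},
\end{equation}
imply $\mu(K)\le\LL_{n,k}\,\mu(M)$.}
\smallbreak

Zvavitch \cite{Zv} showed that $\LL_{n,1}=1$ exactly when $n\le4$. The isomorphic question for hyperplanes was raised by Koldobsky and Zvavitch \cite{KZ1}, who proved that $\LL_{n,1}\le\sqrt n$. Recently they showed in \cite{KZ2} that $\LL_{n,1}\ge c\sqrt n$ with an unspecified absolute constant $c>0$, using the examples of Klartag and Koldobsky \cite{KlK} and of Klartag and Livshyts \cite{KLi}. By contrast, an absolute constant suffices when $\mu$ is volume, by the solution of the slicing problem due to Klartag and Lehec \cite{KLe}.

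Less is known in higher codimension. The method of \cite{KZ1} gives $\LL_{n,k}\le n^{k/2}$; see Koldobsky, Paouris and Zvavitch \cite{KPZv} and Galicer, Haddad and Singer \cite{GHS} for comparison theorems of this kind involving several measures. Bourgain and Zhang \cite{BZ} proved that the constant $1$ fails, even for volume, when $n-k\ge4$. Lin, Liu and Xiong \cite{LLX} recently settled the volume problem affirmatively for $n-k=2,3$, and their representation theorem gives $\LL_{n,n-3}=1$.

We show that the answer is governed by the dimension of the sections and not by that of the ambient space. For all $1\le k<n$,
\begin{equation}\label{main1}
\Big(\frac{n-k}{\pi e}\Big)^{k/2}\le\LL_{n,k}\le\big((1+e)(n-k)\big)^{k/2}.
\end{equation}
The upper bound is proved in Section \ref{upper}. There we replace John's ellipsoid by a generalized $k$-intersection body built from the set of linear operators that map the $(n-k)$-dimensional Euclidean ball into $K$. Approximation by generalized $k$-intersection bodies in the weaker sense of outer volume ratio was studied in \cite{KPZy}.

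In Section \ref{lower} we identify $\LL_{n,k}^{1/k}$ with the largest Banach-Mazur distance from a symmetric convex body to this class, and we derive the lower bound in \eqref{main1} from the cube. We also get $\LL_{n,k}\le\sqrt{n!/(n-k)!}$, which is smaller than $n^{k/2}$ for every $k\ge2$.

For $k=1$ we do not lower the bound $\sqrt n$. Instead, we prove in Section \ref{exact} that it is asymptotically exact:
\begin{equation}\label{main2}
\sqrt n-Cn^{1/3}\log n\le\LL_{n,1}\le\sqrt n .
\end{equation}
Thus the constant $c$ of \cite{KZ2} can be replaced by $1-o(1)$. The same proof gives $\LL_{n,k}=(1-o(1))n^{k/2}$ for each fixed $k$. Section \ref{complex} treats complex hyperplanes in $\C^n$, where the constant obtained in \cite{KZ1} is $2n$. We show that the best constant is at most $n$ and is asymptotic to $n$.

\section{Isomorphic Busemann-Petty problem with $\LL=(2\sqrt{n-k})^k$}\label{upper}

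Throughout the paper $m=n-k$, all bodies are origin-symmetric, and $|\cdot|$ is the Euclidean norm, with unit ball $B_2^n$. For a star body $K$ we denote by $\|\cdot\|_K$ its Minkowski functional and by $\rho_K=\|\cdot\|_K^{-1}$ its radial function, which is positive and continuous on $\SP^{n-1}$. The {\it spherical Radon transform} of $\varphi\in C(\SP^{n-1})$ is
$$
\RRR_m\varphi(H)=\int_{\SP^{n-1}\cap H}\varphi(\theta)\,d\theta,\qquad H\in\Gr_m .
$$
For a finite non-negative Borel measure $\nu$ on $\Gr_m$, let $\RRR_m^*\nu$ be the measure on $\SP^{n-1}$ given by the functional $\varphi\mapsto\int\RRR_m\varphi\,d\nu$.

A star body $L$ is a {\it generalized $k$-intersection body}, written $L\in\BP_k^n$, if $\rho_L^k\,d\theta=\RRR_m^*\nu$ for some such $\nu$. This class was introduced by Zhang \cite{Zh}; for $k=1$ it is the class of intersection bodies, which goes back to Lutwak \cite{Lu}. By polar integration, the definition is equivalent to the identity
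\begin{equation}\label{def}
\int_{\R^n}\|x\|_L^{-k}g(x)\,dx=\int_{\Gr_m}\Big(\int_H g(x)\,dx\Big)d\nu(H)
\end{equation}
for all non-negative Borel functions $g$. The class contains $B_2^n$ (take $\nu$ rotation invariant), and a change of variables in \eqref{def} shows that it is preserved by invertible linear maps. So the Banach-Mazur distance from $K$ to $\BP_k^n$ is
$$
d_k(K)=\inf\{d\ge1:\ K\subset L\subset dK\ \text{ for some }L\in\BP_k^n\},
$$
and John's theorem gives $d_k(K)\le\sqrt n$ for convex $K$.

The next lemma is \cite[Theorem 1]{KZ1} when $k=1$, and is contained in the main theorem of \cite{GHS} in general. We include the short proof.

\begin{lemma}\label{lem:comp}
If star bodies $K,M$ satisfy \eqref{hyp}, then $\mu(K)\le d_k(K)^k\mu(M)$.
\end{lemma}

\begin{proof}
Let $K\subset L\subset dK$ with $L\in\BP_k^n$. Integrating \eqref{hyp} against $\nu$ gives $\int_K\|x\|_L^{-k}f\le\int_M\|x\|_L^{-k}f$. Both integrals are finite, so we may cancel the part over $K\cap M$. Since $\|x\|_L^{-k}\ge1$ on $K$ and $\|x\|_L^{-k}\le d^k$ outside $K$, we get $\mu(K\setminus M)\le d^k\mu(M\setminus K)$. Now add $\mu(K\cap M)$ to both sides.
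\end{proof}

We use a theorem of Ball \cite{Ba1}: if $\psi$ is an even log-concave function on $\R^n$ with $0<\int\psi<\infty$, and $k\ge1$, then
\begin{equation}\label{ball}
\|x\|_L=\Big(k\int_0^\infty t^{k-1}\psi(tx)\,dt\Big)^{-1/k}
\end{equation}
is a norm. The main step of this section is the choice of $\psi$.

\begin{prop}\label{prop:approx}
For every origin-symmetric convex body $K\subset\R^n$ there is a convex body $L\in\BP_k^n$ such that
$$
L\subset K\subset\sqrt{\frac{e\,m(n-1)}{k}}\;L .
$$
\end{prop}

\begin{proof}
If $m=1$, every origin-symmetric star body lies in $\BP_k^n$, and we take $L=K$. Let $m\ge2$. Identify an operator $T:\R^m\to\R^n$ with its columns $(x_1,\dots,x_m)$, and put
$$
\KK=\{T:\ \|Tu\|_K\le|u|\ \text{ for all }u\in\R^m\}.
$$
This is an origin-symmetric convex body in $\R^{nm}$. For $x\in\R^n$ let
$$
\KK_x=\{(x_2,\dots,x_m):\ (x,x_2,\dots,x_m)\in\KK\},\qquad
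\psi(x)=\frac{\vol_{n(m-1)}(\KK_x)}{\vol_{n(m-1)}(\KK_0)} .
$$
The function $\psi$ is even, and it is log-concave by the Brunn-Minkowski inequality. Define $L$ by \eqref{ball}.

First we check that $L\in\BP_k^n$. Let $g\ge0$ be a Borel function. For each orthogonal map $O$ of $\R^m$, the map $T\mapsto TO$ preserves both $\KK$ and Lebesgue measure. Hence, if $|u|=r>0$,
$$
\frac1{\vol(\KK_0)}\int_\KK g(Tu)\,dT=\int_{\R^n}g(rx)\psi(x)\,dx
=r^{-n}\int_{\R^n}g(y)\psi(y/r)\,dy .
$$
Integrate over $u\in\R^m$ in polar coordinates and substitute $t=1/r$:
\begin{align*}
\frac1{\vol(\KK_0)}\int_\KK\int_{\R^m}g(Tu)\,du\,dT
&=\vol(\SP^{m-1})\int_{\R^n}g(y)\int_0^\infty r^{-k-1}\psi(y/r)\,dr\,dy\\
&=\frac{\vol(\SP^{m-1})}{k}\int_{\R^n}\|y\|_L^{-k}g(y)\,dy .
\end{align*}
Almost every $T$ has rank $m$, and then $\int_{\R^m}g(Tu)\,du=\det(T^*T)^{-1/2}\int_{T\R^m}g$. So \eqref{def} holds with $\nu$ a positive multiple of the image of the measure $1_\KK(T)\det(T^*T)^{-1/2}dT$ under $T\mapsto T\R^m$. Taking $g=1_{B_2^n}$ shows that $\nu$ is finite.

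Next we compare $L$ with $K$. If $x\notin K$, then $\KK_x$ is empty. If $x\in K$, then
$$
\sqrt{1-\|x\|_K^2}\;\KK_0\subset\KK_x\subset\KK_0 .
$$
The right inclusion follows by testing on vectors $u$ with $u_1=0$. The left one follows from the triangle inequality, because for $u=(u_1,u')$
$$
|u_1|\,\|x\|_K+|u'|\sqrt{1-\|x\|_K^2}\le|u| .
$$
Thus $\psi$ vanishes outside $K$, and
$$
(1-\|x\|_K^2)^{n(m-1)/2}\le\psi(x)\le1,\qquad x\in K .
$$
Let $\|x\|_K=1$. The upper estimate for $\psi$ gives $\|x\|_L\ge1$. For the other direction put $t_0^2=k/(m(n-1))$, and note that $m(n-1)=n(m-1)+k$. Restricting the integral in \eqref{ball} to $[0,t_0]$, we get
$$
\|x\|_L^{-k}\ge t_0^k(1-t_0^2)^{n(m-1)/2}
=t_0^k\Big(1+\frac{k}{n(m-1)}\Big)^{-n(m-1)/2}\ge t_0^ke^{-k/2}.
$$
Hence $\|x\|_L\le\sqrt e/t_0$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $1\le k<n$, and let $\mu$ be a measure on $\R^n$ with non-negative even continuous density. If origin-symmetric convex bodies $K,M$ satisfy
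$$
\mu(K\cap H)\le\mu(M\cap H),\qquad\forall H\in\Gr_{n-k},
$$
then
$$
\mu(K)\le\big((1+e)(n-k)\big)^{k/2}\mu(M).
$$
\end{theorem}

\begin{proof}
By John's theorem and Proposition \ref{prop:approx},
$$
d_k(K)^2\le\min\Big\{n,\frac{emn}{k}\Big\}\le\frac mn\cdot n+\frac kn\cdot\frac{emn}k=(1+e)m .
$$
Apply Lemma \ref{lem:comp}.
\end{proof}

\noindent{\bf Remark.} The proof uses neither the convexity of $M$ nor the evenness of the density.

\section{Sharpness in every codimension}\label{lower}

We first show that Lemma \ref{lem:comp} loses nothing once the supremum over $K$ is taken. The proof is a quantitative form of the perturbation and separation arguments used for the classical problem in \cite{Lu,Zh,GLW}. The idea of placing the density away from $K\cap M$ appears in \cite{KZ2}.

\begin{theorem}\label{th:dual}
For $\LL\ge1$ the following are equivalent.
\begin{itemize}
\item[(i)] $\LL_{n,k}\le\LL$.
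\item[(ii)] For every origin-symmetric convex body $K$ and all non-negative even $a,b\in C(\SP^{n-1})$ with $\RRR_ma\le\RRR_mb$,
$$
\int_{\SP^{n-1}}\rho_K^k\,a\le\LL\int_{\SP^{n-1}}\rho_K^k\,b .
$$
\item[(iii)] $d_k(K)^k\le\LL$ for every origin-symmetric convex body $K$.
\end{itemize}
In particular, $\LL_{n,k}=\sup_K d_k(K)^k$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Put $\varphi=a-b$. Then $a=\varphi_++\min(a,b)$ and $b=\varphi_-+\min(a,b)$. Since $\LL\ge1$, it suffices to prove that
\begin{equation}\label{pm}
\int_{\SP^{n-1}}\rho_K^k\,\varphi_+\le\LL\int_{\SP^{n-1}}\rho_K^k\,\varphi_-
\end{equation}
for even continuous $\varphi$ with $\RRR_m\varphi\le0$. Approximating $\varphi$ uniformly from below, we may assume that it is smooth. The norm of $K$ is a uniform limit on the sphere of norms of the form
\begin{equation}\label{smooth}
\Big(\Big(\sum_i|\langle x,y_i\rangle|^{2r}\Big)^{1/r}+\delta|x|^2\Big)^{1/2},
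\end{equation}
where $\{y_i\}$ is a fine finite net in the polar body, $r$ is a large integer and $\delta>0$ is small. So we may also assume that $\|\cdot\|_K^2$ is smooth with positive definite Hessian away from the origin.

Define $M_t$ by $\rho_{M_t}^m=\rho_K^m-t\varphi$ on $\SP^{n-1}$. For small $t>0$ the Hessian of $\|\cdot\|_{M_t}^2$ is still positive definite away from the origin, so $M_t$ is an origin-symmetric convex body. Let $\mu_j$ be the measure with density
$$
f_j(x)=\min\big\{1,\ \|x\|_{K\cap M_t}^{\,j}+1/j\big\}.
$$
This function is even, continuous and positive, and it equals $1$ outside $K\cap M_t$. Therefore, for every $H\in\Gr_m$,
\begin{align*}
\mu_j(K\cap H)-\mu_j(M_t\cap H)&=\vol_m(K\cap H)-\vol_m(M_t\cap H)\\
&=\frac tm\,\RRR_m\varphi(H)\le0 .
\end{align*}
By (i), $\mu_j(K)\le\LL\mu_j(M_t)$. As $j\to\infty$, $f_j\to0$ in the interior of $K\cap M_t$, and we obtain $\vol_n(K\setminus M_t)\le\LL\vol_n(M_t\setminus K)$. In polar coordinates this reads
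$$
\int_{\SP^{n-1}}(\rho_K^n-\rho_{M_t}^n)_+\le\LL\int_{\SP^{n-1}}(\rho_K^n-\rho_{M_t}^n)_- .
$$
Since $\rho_K^n-\rho_{M_t}^n=\frac nm\,t\rho_K^k\varphi+O(t^2)$ uniformly on the sphere, dividing by $t$ and letting $t\to0$ gives \eqref{pm}.

(ii)$\Rightarrow$(iii). We work in the space of even signed measures on $\SP^{n-1}$ with the weak$^*$ topology. The set $Q$ of even measures $w\,d\theta$ with $\rho_K^k\le w\le\LL\rho_K^k$ is convex and compact. The convex cone $P=\{\RRR_m^*\nu:\nu\ge0\}$ is closed, because it is generated by the image of the probability measures, which is a compact set on which the total mass is a positive constant.

Suppose that $P\cap Q=\emptyset$. By the Hahn-Banach theorem there is an even continuous $\varphi$ whose integral is non-positive against every element of $P$ and positive against every element of $Q$. The first property gives $\RRR_m\varphi_+\le\RRR_m\varphi_-$. In the second, take $w=\rho_K^k$ where $\varphi\ge0$ and $w=\LL\rho_K^k$ elsewhere. This contradicts (ii) for $a=\varphi_+$, $b=\varphi_-$.

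So there is a measure $w\,d\theta\in P\cap Q$. Given $0<\delta<1$, average its rotations against a continuous probability density on $SO(n)$ supported close enough to the identity. The result lies in $P$ and has a continuous density $\tilde w$ with $(1-\delta)\rho_K^k\le\tilde w\le(1+\delta)\LL\rho_K^k$. The body with radial function $\tilde w^{1/k}$ belongs to $\BP_k^n$, and (iii) follows as $\delta\to0$.

(iii)$\Rightarrow$(i) is Lemma \ref{lem:comp}.
\end{proof}

\noindent{\bf Remark.} The densities $f_j$ are strictly positive. So $\LL_{n,k}$ does not change if only strictly positive densities are allowed, as in \cite{KZ2}.
\smallbreak

Unlike the original statement, condition (ii) can be iterated.

\begin{corollary}\label{cor:iter}
$\LL_{n,k}\le\sqrt{n(n-1)\cdots(n-k+1)}$.
\end{corollary}

\begin{proof}
Let $K,a,b$ be as in (ii). In each subspace of dimension $m+1$, apply (ii) in codimension one with $\LL_{m+1,1}\le\sqrt{m+1}$. This gives $\RRR_{m+1}(\rho_Ka)\le\RRR_{m+1}(\sqrt{m+1}\,\rho_Kb)$. After $k$ such steps we arrive at (ii) with the stated constant.
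\end{proof}

For lower bounds it is convenient to work on $\R^n$. Call a pair $(g,h)$ of non-negative Borel functions {\it admissible} if $\int_Hg\le\int_Hh$ for all $H\in\Gr_m$ and the functions
\begin{equation}\label{ab}
a(\theta)=\frac12\int_\R|r|^{m-1}g(r\theta)\,dr,\qquad b(\theta)=\frac12\int_\R|r|^{m-1}h(r\theta)\,dr
\end{equation}
are finite and continuous on $\SP^{n-1}$. The last condition holds for multiples of indicators of convex bodies and for continuous functions with Gaussian decay, and we use no other functions. By (ii) and polar integration, for every admissible pair and every norm on $\R^n$,
\begin{equation}\label{test}
\int_{\R^n}\|x\|^{-k}g(x)\,dx\le\LL_{n,k}\int_{\R^n}\|x\|^{-k}h(x)\,dx .
\end{equation}

The next lemma supplies a function with large integrals over all subspaces that contributes little to the right-hand side of \eqref{test}. We write $\gamma$ for the standard Gaussian density on $\R^n$.

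\begin{lemma}\label{lem:q}
Let $V\subset\SP^{n-1}$ be a finite set, let $0<\tau<1$, and suppose that
$$
\frac1{\#V}\sum_{v\in V}\dist(v,H)^2\le\tau,\qquad\forall H\in\Gr_m .
$$
Then there is a continuous function $q\ge0$ with Gaussian decay such that $\int_Hq\ge1$ for all $H\in\Gr_m$, and
$$
\int_{\R^n}\|x\|^{-k}q(x)\,dx\le\Big(\frac{2\pi e}{m}\Big)^{k/2}\Big(\frac{m}{n(1-\tau)}\Big)^{n/2}
$$
for every norm satisfying $\|x\|\ge\max_{v\in V}|\langle x,v\rangle|$.
\end{lemma}

\begin{proof}
Let $\alpha(t)=2^{t/2}\pi^{-1/2}\Gamma(\frac{t+1}2)$ be the $t$-th absolute moment of a standard normal variable, and put
$$
q(x)=\frac{(2\pi)^{k/2}}{(1-\tau)^{n/2}\alpha(n)}\cdot\frac1{\#V}\sum_{v\in V}|\langle x,v\rangle|^n\gamma(x).
$$
For a unit vector $v$,
$$
\int_H|\langle x,v\rangle|^n\gamma(x)\,dx=(2\pi)^{-k/2}\alpha(n)\big(1-\dist(v,H)^2\big)^{n/2}.
$$
Since $n\ge2$, Jensen's inequality gives $\int_Hq\ge1$. Also $\|x\|^{-k}|\langle x,v\rangle|^n\le|\langle x,v\rangle|^m$ for $v\in V$, so
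$$
\int_{\R^n}\|x\|^{-k}q(x)\,dx\le\frac{(2\pi)^{k/2}}{(1-\tau)^{n/2}}\cdot\frac{\alpha(m)}{\alpha(n)} .
$$
The function $\Psi=\Gamma'/\Gamma$ is concave, whence $\Psi(y+\frac12)\ge\int_y^{y+1}\Psi=\log y$ for $y>0$. It follows that $(\log\alpha)'(t)\ge\frac12\log t$. Integrating from $m$ to $n$, we get
$$
\frac{\alpha(m)}{\alpha(n)}\le\frac{(m/e)^{m/2}}{(n/e)^{n/2}}=\Big(\frac em\Big)^{k/2}\Big(\frac mn\Big)^{n/2},
$$
which completes the proof.
\end{proof}

We combine this with Ball's bound \cite{Ba2} for sections of the cube: for every subspace $H$ of codimension $k$, $\vol_m([-\frac12,\frac12]^n\cap H)\le2^{k/2}$. The cube is a natural candidate, since for fixed $k$ the embedding theorem of Kalton and Koldobsky \cite{KaK} shows that it is far from convex $k$-intersection bodies.

\begin{theorem}\label{th:lower}
For all $1\le k<n$ we have $\LL_{n,k}\ge\big(\frac{n-k}{\pi e}\big)^{k/2}$. Consequently,
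$$
\frac13\sqrt{n-k}\le\LL_{n,k}^{1/k}=\sup_Kd_k(K)\le2\sqrt{n-k},
$$
where the supremum is over origin-symmetric convex bodies in $\R^n$.
\end{theorem}

\begin{proof}
The standard basis satisfies $\sum_i\dist(e_i,H)^2=k$ for every $H\in\Gr_m$. So Lemma \ref{lem:q} applies with $V=\{e_1,\dots,e_n\}$, $\tau=k/n$ and the norm $\|\cdot\|_\infty$. Let $g=2^{-m-k/2}1_{[-1,1]^n}$. Ball's bound says that $\int_Hg\le1$, so the pair $(g,q)$ is admissible. By \eqref{test},
$$
2^{k/2}=\int_{\R^n}g\le\int_{\R^n}\|x\|_\infty^{-k}g(x)\,dx\le\LL_{n,k}\Big(\frac{2\pi e}m\Big)^{k/2}.
$$
The second assertion follows from Theorems \ref{th:upper} and \ref{th:dual}, since $\pi e<9$ and $1+e<4$.
\end{proof}

\section{The case of fixed codimension}\label{exact}

In this section $k$ is fixed, and $C$ denotes positive constants that depend only on $k$ and may change from line to line. Let $p$ be a prime that is large in terms of $k$, and assume that
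\begin{equation}\label{param}
p^2\le n\le4p^2,\qquad N=p^3,\qquad\eps=p^{-1/(k+2)},\qquad s=\eps/p .
\end{equation}

We take $N$ almost orthogonal unit vectors and split them at random into two halves. Because $N$ is much larger than $n$, no subspace can tell the halves apart, up to a small error that Lemma \ref{lem:q} absorbs. On the other hand, there is a norm that equals $1$ on one half and is about $1/p$ on the other.

The vectors are a variant of the Steiner equiangular tight frames of Fickus, Mixon and Tremain \cite{FMT}. We place the rows of Paley's quadratic residue matrix on the lines of the plane $\F_p^2$.

\begin{lemma}\label{lem:frame}
There is a set $W$ of $N$ unit vectors in $\R^{p^2}\subset\R^n$ such that $|\langle w,w'\rangle|\le1/(p-1)$ for distinct $w,w'\in W$, and
\begin{equation}\label{frame}
\sum_{w\in W}\langle x,w\rangle^2\le2p|x|^2,\qquad\forall x\in\R^n .
\end{equation}
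\end{lemma}

\begin{proof}
Index the basis of $\R^{p^2}$ by $\F_p^2$, and let $\chi$ be the Legendre symbol, with $\chi(0)=0$. Put
$$
w_{a,b,c}=\frac1{\sqrt{p-1}}\sum_{t\in\F_p}\chi(t-c)\,e_{(t,at+b)},\qquad a,b,c\in\F_p .
$$
The sum $\sum_t\chi(t-c)\chi(t-c')$ equals $p-1$ if $c=c'$. Otherwise it equals $-1$, because for $t\ne c$ the ratio $(t-c')/(t-c)$ takes every value except $1$ exactly once. So these are unit vectors, and two of them with the same $(a,b)$ have inner product $-1/(p-1)$. Vectors with different $(a,b)$ are supported on different lines, which share at most one point. This proves the first assertion.

The rows of the matrix $(\chi(t-c))_{c,t}$ have Gram matrix $pI-J$, where $J$ is the all-ones matrix. Hence its operator norm is at most $\sqrt p$, and
$$
\sum_c\langle x,w_{a,b,c}\rangle^2\le\frac p{p-1}\sum_tx_{(t,at+b)}^2 .
$$
Each point of $\F_p^2$ lies on $p$ of our lines, so summing over $a,b$ gives \eqref{frame}.
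\end{proof}

For $w\in W$ and $H\in\Gr_m$ let $\Phi_w(H)=\exp(-\dist(w,H)^2/2s^2)$. With $\gamma_s(x)=s^{-n}\gamma(x/s)$ we have
\begin{equation}\label{bump}
\int_H\gamma_s(x-w)\,dx=(2\pi s^2)^{-k/2}\,\Phi_w(H).
\end{equation}
Random Gaussian mixtures and a net argument were used in \cite{KlK}, and then in \cite{KZ2}, to bound the sections of one density. We use them to compare two densities with each other.

\begin{lemma}\label{lem:split}
There is a partition $W=U\cup V$ such that $|\#U-\#V|\le\eps N$ and, for every $H\in\Gr_m$,
$$
\frac{1-\eps}N\sum_{u\in U}\Phi_u(H)\le\frac{1+\eps}N\sum_{v\in V}\Phi_v(H)+C\eps^{k+1}\log p .
$$
\end{lemma}

\begin{proof}
Let $\sigma_w$, $w\in W$, be independent symmetric signs. Put $U=\{w:\sigma_w=1\}$ and $V=W\setminus U$. For $\Xi=(\xi_1,\dots,\xi_k)\in(\SP^{n-1})^k$ define
$$
\Phi_w(\Xi)=\prod_{j=1}^k\exp\Big(-\frac{\langle w,\xi_j\rangle^2}{2s^2}\Big),\qquad
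Z(\Xi)=\sum_{w\in W}(\sigma_w-\eps)\Phi_w(\Xi).
$$
If $\Xi$ is an orthonormal basis of $H^\perp$, then $\Phi_w(\Xi)=\Phi_w(H)$. So it suffices to bound $Z(\Xi)/N$ from above. Since $\cosh t\le e^{t^2/2}$ and $0\le\Phi_w\le1$,
$$
\E\,e^{2\eps Z(\Xi)}\le\exp\Big(2\eps^2\sum_w\big(\Phi_w(\Xi)^2-\Phi_w(\Xi)\big)\Big)\le1 .
$$
Hence $Z(\Xi)>A$ with probability at most $e^{-2\eps A}$.

Let $\eta=s/(kN)$, let $\mathcal N$ be an $\eta$-net in $\SP^{n-1}$ with at most $(3/\eta)^n$ points, and take $A=\eps^{-1}nk\log(3/\eta)$. The probability that $Z>A$ somewhere on $\mathcal N^k$ is at most $(\eta/3)^{nk}\le1/3$. By Chebyshev's inequality, the probability that $|\sum_w\sigma_w|>\eps N$ is at most $1/(\eps^2N)\le1/3$. Fix signs for which neither event occurs.

The function $t\mapsto e^{-t^2/2s^2}$ is $1/s$-Lipschitz. So moving every $\xi_j$ by at most $\eta$ changes each $\Phi_w$ by at most $k\eta/s=1/N$, and changes $Z$ by at most $2$. Thus, for all $\Xi$,
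$$
\frac{Z(\Xi)}N\le\frac{A+2}N\le\frac{C\log p}{\eps p}=C\eps^{k+1}\log p ,
$$
where we used \eqref{param}.
\end{proof}

Fix such a partition, and let $G$ be a standard Gaussian vector in $\R^n$.

\begin{prop}\label{prop:pair}
There is an admissible pair $(g,h)$, with $h>0$, such that
$$
\int_{\R^n}\|x\|^{-k}g(x)\,dx\ge p^k(1-C\eps\log p)\int_{\R^n}\|x\|^{-k}h(x)\,dx
$$
for every norm on $\R^n$ with the following properties:
\begin{itemize}
\item[(a)] $\|x\|\ge|x|/p$ and $\|x\|\ge\max_{v\in V}|\langle x,v\rangle|$ for all $x$;
\item[(b)] $\|u\|\le1/(p-1)$ for all $u\in U$;
\item[(c)] $\E\|G\|\le10\sqrt{\log p}$.
\end{itemize}
\end{prop}

\begin{proof}
We have $\#V\ge N/4$. Applying \eqref{frame} to an orthonormal basis of $H^\perp$, we see that $V$ satisfies the hypothesis of Lemma \ref{lem:q} with $\tau=8k/p^2$. Here $(1-\tau)^{-n/2}\le C$ and $m\ge p^2/2$. So the function $q$ of that lemma satisfies
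\begin{equation}\label{qcost}
\int_Hq\ge1\quad\text{for all }H\in\Gr_m,\qquad\int_{\R^n}\|x\|^{-k}q(x)\,dx\le Cp^{-k}.
\end{equation}
Put
$$
g(x)=\frac{1-\eps}N\sum_{u\in U}\gamma_s(x-u),\qquad
h(x)=\frac{1+\eps}N\sum_{v\in V}\gamma_s(x-v)+\lambda q(x),
$$
where $\lambda=C_0\,p^k\eps\log p$ and $C_0$ is the constant of Lemma \ref{lem:split}. Since $s^{-k}\eps^{k+1}=p^k\eps$, that lemma and \eqref{bump} show that $(g,h)$ is admissible.

For $u\in U$, Jensen's inequality, (b) and (c) give
$$
\E\|u+sG\|^{-k}\ge\Big(\frac1{p-1}+\frac{10\eps\sqrt{\log p}}p\Big)^{-k}\ge p^k(1-C\eps\log p).
$$
As $\#U\ge(1-\eps)N/2$, it follows that
\begin{equation}\label{gbig}
\int_{\R^n}\|x\|^{-k}g(x)\,dx\ge\frac{p^k}2(1-C\eps\log p).
\end{equation}

Now let $v\in V$. If $|\langle G,v\rangle|\le p$, then $\|v+sG\|\ge\langle v+sG,v\rangle\ge1-\eps$ by (a). The complementary event has probability at most $2e^{-p^2/2}$. Moreover, again by (a),
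$$
\E\|v+sG\|^{-2k}\le(p/s)^{2k}\sup_{y\in\R^n}\E|y+G|^{-2k}\le C(p/s)^{2k}.
$$
For the last step, project onto the first $2k+1$ coordinates and use the local integrability of $|z|^{-2k}$ in $\R^{2k+1}$. By the Cauchy-Schwarz inequality,
$$
\E\|v+sG\|^{-k}\le(1-\eps)^{-k}+C(p/s)^ke^{-p^2/4}\le1+C\eps .
$$
Together with $\#V\le(1+\eps)N/2$ and \eqref{qcost}, this gives
$$
\int_{\R^n}\|x\|^{-k}h(x)\,dx\le\frac12+C\eps\log p .
$$
Comparing with \eqref{gbig} finishes the proof.
\end{proof}

To reach all dimensions we use the theorem of Baker, Harman and Pintz \cite{BHP}: for all large $y$ the interval $[y-y^{0.525},y]$ contains a prime. Hence, for large $n$, the largest prime $p\le\sqrt n$ satisfies
\begin{equation}\label{prime}
p\ge\sqrt n\,(1-n^{-1/5}).
\end{equation}

\begin{theorem}\label{th:exact}
For every $k\ge1$ there is a constant $C(k)$ such that, for all $n>k$,
$$
n^{k/2}\Big(1-C(k)\,n^{-\frac1{2k+4}}\log n\Big)\le\LL_{n,k}\le n^{k/2}.
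$$
In particular, \eqref{main2} holds and $\LL_{n,1}/\sqrt n\to1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The upper bound follows from Corollary \ref{cor:iter}. For the lower bound we may assume that $n$ is large, by increasing $C(k)$. Let $p$ be the largest prime not exceeding $\sqrt n$, and put
$$
\|x\|=\max\Big\{\frac{|x|}p,\ \max_{v\in V}|\langle x,v\rangle|\Big\}.
$$
Property (a) is clear. Property (b) follows from Lemma \ref{lem:frame}, since $U$ and $V$ are disjoint. The standard bound for the maximum of Gaussian variables gives $\E\|G\|\le2+\sqrt{2\log(2N)}$, which implies (c). By Proposition \ref{prop:pair} and \eqref{test},
$$
\LL_{n,k}\ge p^k\big(1-Cp^{-1/(k+2)}\log p\big).
$$
It remains to apply \eqref{prime}, noting that $1/5>1/(2k+4)$.
\end{proof}

\noindent{\bf Remark.} Some restriction on $k$ is needed for the relation $\LL_{n,k}=(1-o(1))n^{k/2}$. By Corollary \ref{cor:iter}, $\LL_{n,k}\le n^{k/2}e^{-k(k-1)/(4n)}$, so the relation fails once $k$ is of order $\sqrt n$.

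\section{The complex case}\label{complex}

We identify $\C^n$ with $\R^{2n}$, so that $\langle z,w\rangle$ is the real part of the Hermitian product $(z,w)$. A {\it complex convex body} is the unit ball of a norm on $\C^n$, that is, a convex body invariant under the maps $z\mapsto e^{it}z$. For a unit vector $\xi$, the complex hyperplane $H_\xi=\{z:(z,\xi)=0\}$ is a real subspace of codimension $2$.

Let $\LL_n^\C$ be the least constant such that, for all complex convex bodies $K,M$ and all measures $\mu$ with non-negative even continuous density, the inequalities
$$
\mu(K\cap H_\xi)\le\mu(M\cap H_\xi),\qquad\forall\xi\in\SP^{2n-1},
$$
imply $\mu(K)\le\LL_n^\C\,\mu(M)$. The estimate $\LL_n^\C\le2n$ was obtained in \cite{KZ1} from John's theorem in $\R^{2n}$. The factor $2$ disappears if one uses the complex form of that theorem (see \cite{TJ}): for every complex convex body $K\subset\C^n$ there is a complex linear image $\mathcal E$ of the Euclidean ball with $K\subset\mathcal E\subset\sqrt nK$. The main point of the next theorem is that no further constant factor can be gained.

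\begin{theorem}\label{th:complex}
There is an absolute constant $C$ such that, for all $n\ge2$,
$$
n-Cn^{7/8}\log n\le\LL_n^\C\le n .
$$
\end{theorem}

\begin{proof}
The unitary group is transitive on $\SP^{2n-1}$. So \eqref{def} holds for the Euclidean ball in $\R^{2n}$, with $k=2$ and with $\nu$ a unitarily invariant measure on the set of complex hyperplanes. Invertible complex linear maps permute these hyperplanes. Hence \eqref{def} also holds for $\mathcal E$, with a measure supported on complex hyperplanes. The proof of Lemma \ref{lem:comp}, with $L=\mathcal E$ and $d=\sqrt n$, gives $\LL_n^\C\le n$.

For the lower bound, we first claim that
\begin{equation}\label{ctest}
\int_{\C^n}\|z\|^{-2}g(z)\,dz\le\LL_n^\C\int_{\C^n}\|z\|^{-2}h(z)\,dz
\end{equation}
for every complex norm and every pair $(g,h)$ that is admissible in $\R^{2n}$ for $k=2$. Let $K$ be the unit ball of the norm. Form $a$ and $b$ by \eqref{ab}, and average them over the maps $z\mapsto e^{it}z$. These maps preserve $K$ and every $H_\xi$. So the averaging changes neither the integrals of $a,b$ over $\SP^{2n-1}\cap H_\xi$ nor the integrals of $\rho_K^2a$ and $\rho_K^2b$ over the sphere.

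Now repeat the proof of (i)$\Rightarrow$(ii) in Theorem \ref{th:dual}, using only the subspaces $H_\xi$. The smooth approximations of $\varphi=a-b$ from below can be averaged in the same way. In \eqref{smooth} we use $(z,y_i)$ in place of $\langle x,y_i\rangle$, so that the approximating norms are complex. Then $\rho_K$ and $\varphi$ are both invariant, the bodies $M_t$ are complex convex bodies, and the definition of $\LL_n^\C$ applies to them. This proves \eqref{ctest}.

We may assume that $n$ is large. Let $p$ be the largest prime not exceeding $\sqrt n$, so that $p^2\le2n\le4p^2$. Apply the construction of Section \ref{exact} in $\R^{2n}$ with $k=2$, taking $\R^{p^2}$ to be the real span of the first $p^2$ coordinate vectors of $\C^n$. Consider the complex norm
$$
\|z\|=\max\Big\{\frac{|z|}p,\ \max_{v\in V}|(z,v)|\Big\}.
$$
It satisfies (a) because $|(z,v)|\ge|\langle z,v\rangle|$, and (b) because $(u,v)=\langle u,v\rangle$ for real vectors. Treating real and imaginary parts separately gives $\E\|G\|\le2+2\sqrt{2\log(2N)}$, so (c) holds as well. By Proposition \ref{prop:pair}, \eqref{ctest} and \eqref{prime},
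$$
\LL_n^\C\ge p^2\big(1-Cp^{-1/4}\log p\big)\ge n-Cn^{7/8}\log n ,
$$
as claimed.
\end{proof}

\end{document}
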